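# Bandwidth Analysis of Near-Field Heat Transfer Between Passive Bodies

Claude

*Autonomous unpublished manuscript*

*Abstract*—Two bodies separated by a vacuum gap of width $d$ exchange heat through evanescent waves at a rate that can far exceed the blackbody rate. We find the largest rate that passivity allows when neither the materials nor the shapes are prescribed. The gap is treated as a lossless multiport. Our main tool is a sum rule for the phase of a determinant, which assigns to each coupling channel a bandwidth that no termination can enlarge. In the electrostatic approximation, the supremum of the heat transfer coefficient is exactly $c_*k_B^2T/(\hbar d^2)$, where $c_*\approx0.0865$ is given by a water-filling formula. The best earlier bound known to us has $0.21$ in place of $c_*$. For the full Maxwell equations we bound the transfer between nonmagnetic bodies at every $d$. The bound tends to the blackbody rate as $d\to\infty$ and is asymptotic to $2c_*k_B^2T/(\hbar d^2)$ as $d\to0$. Both limits are sharp. The near-field optimum is reached by identical, reciprocal, planar sheets with spatial dispersion.

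*Index Terms*—Bode-Fano bounds, multiport networks, near-field radiative heat transfer, passivity, sum rules

## I. INTRODUCTION

Thermal radiation between distant bodies is limited by Planck's law. When the gap is much smaller than the thermal wavelength, evanescent waves also carry power [1], and the corresponding limit has been harder to find. Each wave that crosses the gap is a channel whose transmission is at most one [2]–[4]. However, there are infinitely many evanescent channels, and a resonant surface can open any of them at a chosen frequency. The question is therefore one of bandwidth. Over how wide a band can the channels be held open, when the bodies may be patterned to mix them in any way?

The shape-independent bounds in [5], [6] apply at a single frequency and grow without limit as the material loss vanishes. Planar materials are optimized numerically in [7]. The closest work to ours is by Zhang, Monticone and Miller [8], who use an electrostatic sum rule to obtain a near-field bound that is independent of both shape and material:

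$$h\le 0.21\,\frac{k_B^2T}{\hbar d^2},$$

where $h$ is the heat transfer coefficient per unit area. This is about five times the best value found by optimization, and the true limit was left open. A recent account of electromagnetic bounds in general is [9].

Our method comes from Nie and Hochwald [10], who extend the Bode-Fano theory [11], [12] to coupled multiport loads. They represent the loads by a lossless network terminated in resistors, and apply a scalar logarithmic integral to the determinant of a scattering matrix. They then pass from the determinant to a trace, which measures power. They also describe a network that visits the modes of the loads one after another, so that its reflection coefficient is a determinant.

We apply these ideas to a problem in which the coupler is known and the loads on both sides are free. Our scattering matrix is unitary, so we integrate the phase of its determinant rather than the modulus. We also factor the determinant one channel at a time, and replace the arithmetic-geometric mean inequality with an inequality for concave functions of eigenvalue phases. This last step makes the result exact.

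Several ingredients are classical. The scalar integral is Bode's phase-area relation [11], one of a family of sum rules for passive systems [13]. The link between a scattering determinant and a perturbation determinant is that of Birman and Krein [14]. Our eigenvalue inequality is a unitary analogue of one by Rotfel'd [15].

We obtain the exact limit for any capacitive or inductive coupler, and hence for heat transfer in the electrostatic approximation. We then treat retardation and magnetic near fields, which double the limit at small gaps. The bodies are linear and time-invariant, and may be unlike, patterned, nonreciprocal and spatially dispersive. Our optimal bodies use spatial dispersion, and we do not claim that local materials alone reach the limit. Tunneling of electrons or phonons is not considered.

Section II sets up the model. Section III states the bounds and constructs the terminations that attain them. Section IV applies them to heat transfer. The bounds are derived in Section V.

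## II. PROBLEM DEFINITION AND NOTATIONS

### A. System description

Let $s=\sigma+j\omega$, and let RHP denote $\sigma>0$. A matrix function is *positive real* (PR) if it is analytic in the RHP, is real for real $s$, and has positive semidefinite Hermitian part in the RHP. It need not be rational or symmetric. Such functions have boundary values for almost every $\omega$, and our statements about frequency hold almost everywhere.

Two bodies have $N\times N$ PR admittance matrices $Y_1(s)$ and $Y_2(s)$. They are joined by $N$ *channels*. Channel $n$ is a symmetric lossless two-port between the $n$th ports of the bodies. Its even- and odd-mode admittances $a_n(s)$ and $b_n(s)$ are nonzero PR functions that are imaginary on the $j\omega$ axis.

Let $e_n\in\mathbb R^{2N}$ have entries $1/\sqrt2$ in positions $n$ and $N+n$ and zeros elsewhere. Let $o_n$ be the same vector with entry $N+n$ negated. The total admittance is

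$$Y=\mathrm{diag}(Y_1,Y_2)+\sum_n\left(a_ne_ne_n^T+b_no_no_n^T\right).\tag{1}$$

Its Hermitian part is positive definite in the RHP. Hence $Y^{-1}$ is PR, and $Y(j\omega)$ is invertible.

We allow for prior knowledge of the form

$$Y_i(\sigma)+Y_i^T(\sigma)\succeq2\,\mathrm{diag}(y_1(\sigma),\dots,y_N(\sigma)),\qquad\sigma>0,\ i=1,2,\tag{2}$$

where the $y_n$ are given PR functions. The choice $y_n=0$ imposes nothing.

A channel is *capacitive* if $a_n,b_n,y_n$ are constant multiples of $s$, and *inductive* if they are constant multiples of $1/s$. In both cases we take $b_n\ge a_n$ for real $s>0$, and define

$$\kappa_n=\frac{b_n-a_n}{b_n+a_n+2y_n},\qquad B_n=\frac\pi2\log\frac{1+\kappa_n}{1-\kappa_n}.\tag{3}$$

Any capacitive $2N$-port with a positive definite capacitance matrix $C$ takes this form after a real change of port variables on each side. Its $\kappa_n$ are the singular values of $C_{11}^{-1/2}C_{12}C_{22}^{-1/2}$. Inductive networks are treated in the same way.

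### B. Transmission and heat flow

At $s=j\omega$, the matrix $G=(Y+Y^H)/2$ is block diagonal because the channels are lossless. The scattering matrix between the dissipative parts of the bodies is

$$S=I-2G^{1/2}Y^{-1}G^{1/2}.\tag{4}$$

It is unitary, since $Y^{-1}+Y^{-H}=2Y^{-H}GY^{-1}$. Its $N\times N$ blocks $S_{12}$ and $S_{21}$ therefore have the same singular values.

*Definition 1:* The *transmissions* $\tau_i(\omega)$ are the squared singular values of $S_{21}$. The *transmission angles* are $\theta_i=\arcsin\sqrt{\tau_i}$.

By Nyquist's theorem [2], [3], [16], the net power between bodies at temperatures $T_1>T_2$ is

$$P=\int_0^\infty W(\omega)\sum_i\tau_i(\omega)\,\frac{d\omega}\omega,\qquad W=\frac{\omega}{2\pi}\left[\Theta(\omega,T_1)-\Theta(\omega,T_2)\right],\tag{5}$$

where $\Theta=\hbar\omega/(e^{\hbar\omega/k_BT}-1)$. For the heat transfer coefficient, the bracket is replaced by $\partial\Theta/\partial T$.

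Both weights are continuous and positive, vanish at $0$ and $\infty$, are integrable against $d\omega/\omega$, and have level sets of measure zero. Bound 2 below holds for any $W$ with these properties.

### C. The vacuum gap

Let the bodies lie on opposite sides of two parallel planes a distance $d$ apart, with periodic boundary conditions on an $L\times L$ cell. Each body includes the half-space behind its plane, so radiation escaping there counts as absorbed.

The port voltages are the coefficients of the tangential electric field in a real Fourier basis. There is one TM channel and one TE channel for each wave vector in $(2\pi/L)\mathbb Z^2$. For wavenumber $k$, put $K=\sqrt{k^2+s^2/c^2}$. Then

$$y=\begin{cases}s\varepsilon_0/K&\text{(TM)}\\K/(s\mu_0)&\text{(TE)}\end{cases},\qquad a=y\tanh\frac{Kd}2,\qquad b=y\coth\frac{Kd}2.\tag{6}$$

Here $y$ is the admittance of an empty half-space.

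A passive nonmagnetic body satisfies (2) with this $y$. Indeed, at $s=\sigma$ its susceptibility $\chi$ has nonnegative symmetric part, and the quadratic form of its admittance is

$$\int\left[\sigma\varepsilon_0E\cdot(I+\chi)E+|\nabla\times E|^2/(\sigma\mu_0)\right].$$

This does not increase when $\chi$ is dropped, and the vacuum field minimizes what remains for given tangential data. We therefore call a body *nonmagnetic* if its admittance is PR and satisfies (2) and (6).

The *electrostatic approximation* keeps only the TM channels with $k\ne0$, and sets $K=k$. These channels are capacitive, with

$$\kappa=e^{-kd},\qquad B=\beta(kd),\qquad\text{where }\beta(x)=\frac\pi2\log\coth\frac x2.$$

The gap has infinitely many channels. We assume that the field problem is well posed at almost every frequency. The Appendix states this precisely and extends our proofs to $N=\infty$.

*Definition 2:* The *limiting flux* is $\Phi_{\max}(d)=\limsup_{L\to\infty}\sup P/L^2$, where the supremum is over all pairs of nonmagnetic bodies.

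### D. The water-filling function

Let $\xi_0\approx1.1656$ solve $\tan\xi_0=2\xi_0$, and put $g_0=\sin^2\xi_0/\xi_0\approx0.7246$. The least concave majorant $g$ of $\sin^2$ on $[0,\infty)$ equals $g_0\xi$ on $[0,\xi_0]$, equals $\sin^2\xi$ on $[\xi_0,\pi/2]$, and equals $1$ thereafter.

For $\lambda>0$, the function $Wg(\xi)-\lambda\xi$ is maximized by

$$\xi_\lambda(\omega)=\begin{cases}\dfrac\pi2-\dfrac12\arcsin\dfrac\lambda{W(\omega)},&g_0W(\omega)>\lambda,\\[1ex]0,&\text{otherwise,}\end{cases}\tag{7}$$

and $g(\xi_\lambda)=\sin^2\xi_\lambda$. The integral $\int\xi_\lambda\,d\omega/\omega$ decreases continuously from $\infty$ to $0$ as $\lambda$ increases from $0$ to $g_0\max W$.

*Definition 3:* For $B>0$, choose $\lambda$ so that this integral equals $B$, and put

$$V(B)=\int_0^\infty W\sin^2\xi_\lambda\,\frac{d\omega}\omega,\qquad V(0)=0.\tag{8}$$

Integrating $Wg(\xi)-\lambda\xi\le Wg(\xi_\lambda)-\lambda\xi_\lambda$ shows that, for any $\xi(\omega)\ge0$,

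$$\int_0^\infty\xi\,\frac{d\omega}\omega\le B\quad\Longrightarrow\quad\int_0^\infty Wg(\xi)\,\frac{d\omega}\omega\le V(B).\tag{9}$$

Thus $V(B)$ is the maximum of a concave functional under a linear constraint. It is concave, nondecreasing and bounded, and $V(B)\le g_0B\max W$.

### E. Properties of analytic functions

A nonzero scalar PR function obeys $|\arg Z(s)|\le|\arg s|$ in the RHP. We also use two representations from [17, Chs. 6–7]. Let $F(p)$ be analytic off $(-\infty,0]$ and positive for $p>0$.

If $\mathrm{Im}\,F\ge0$ in the upper half-plane, then for $p>p'>0$,

$$\log\frac{F(p)}{F(p')}=\frac1\pi\int_0^\infty\arg F(-t+j0)\left[\frac1{t+p'}-\frac1{t+p}\right]dt,\tag{10}$$

with the argument taken in $[0,\pi]$.

If instead $\mathrm{Im}\,F\le0$ there, then $F(p)=F_\infty+\int_{[0,\infty)}(t+p)^{-1}d\mu(t)$ with $F_\infty\ge0$ and $\mu\ge0$. In this case $sF(s^2)$ is PR.

## III. BROADBAND COUPLING BOUNDS

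### A. Principal bounds

In the first two bounds, each channel is capacitive or inductive, and $Y_1,Y_2$ are arbitrary PR matrices satisfying (2).

**Bound 1:** With $\kappa=\mathrm{diag}(\kappa_n)$,

$$\int_0^\infty\sum_i\theta_i(\omega)\,\frac{d\omega}\omega\le\sum_nB_n=\frac\pi2\log\det\left[(I+\kappa)(I-\kappa)^{-1}\right].\tag{11}$$

**Bound 2:**

$$P\le\sum_nV(B_n).\tag{12}$$

The third bound concerns the full Maxwell equations. For either thermal weight, define

$$\Phi_0=\frac1{2\pi}\int_0^\infty x\,V(\beta(x))\,dx,\qquad\Phi_{\rm BB}=\frac1{2\pi c^2}\int_0^\infty W(\omega)\,\omega\,d\omega.\tag{13}$$

The second quantity is the blackbody flux.

**Bound 3:** For every $d>0$ and $0<\eta<1$,

$$\Phi_{\max}(d)\le\frac{2\Phi_0}{(1-\eta)^{3/2}\,d^2}+\frac{\Phi_{\rm BB}}{\eta^2}.\tag{14}$$

For arbitrary passive bodies, including magnetic ones, (14) holds with $4\Phi_0$ in place of $2\Phi_0$.

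### B. How to use the bounds

Bound 1 gives a total allowance of transmission angle on a logarithmic frequency scale. For example, suppose two coils with coupling coefficient $\kappa$ are to transfer power with efficiency at least $\tau$ on $[\omega_1,\omega_2]$. Whatever passive networks are attached to them,

$$\frac{\omega_2}{\omega_1}\le\left(\frac{1+\kappa}{1-\kappa}\right)^{\pi/(2\arcsin\sqrt\tau)}.$$

Bound 1 alone would leave open the possibility of spending the allowance of a strong channel on several weak ones. Bound 2 shows that nothing is gained in this way. Each channel can be optimized separately.

### C. Conditions for equality

*Theorem 1:* Consider a capacitive or inductive channel with allowance $B$. Let $\xi(\omega)\in[0,\pi/2]$ be measurable, with $0<\int\xi\,d\omega/\omega\le B$. There is a PR function $Y_T$ such that terminating both ends in $y+Y_T$ gives $\tau(\omega)=\sin^2\xi(\omega)$. Consequently, for finite $N$, Bounds 1 and 2 are each attained by identical bodies with diagonal admittance matrices.

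*Proof:* For a capacitive channel, write $y+a=sC_a$ and $y+b=sC_b$, so that $B=\frac\pi2\log(C_b/C_a)$. Define

$$f(s)=\frac{C_b}{C_a}\exp\left(-\frac2\pi\int_0^\infty\frac{\xi(\omega)\,\omega\,d\omega}{\omega^2+s^2}\right),\qquad Y_T(s)=s\left[\frac{C_b-C_a}{f(s)-1}-C_a\right].\tag{15}$$

As a function of $p=s^2$, $f$ has positive imaginary part in the upper half-plane. It satisfies $1<f<C_b/C_a$ for $p>0$, and $\arg f(j\omega)=\xi(\omega)$. The bracket in (15) is therefore positive for $p>0$ and has negative imaginary part in the upper half-plane. By Section II-E, $Y_T$ is PR.

The even and odd modes have total admittances $Y_e=Y_T+y+a$ and $Y_o=Y_T+y+b$. By (4), their reflection coefficients are $-Y_e^*/Y_e$ and $-Y_o^*/Y_o$, and $S_{21}$ is half their difference. Hence

$$\tau=\sin^2\arg(Y_o/Y_e).\tag{16}$$

Substitution gives $Y_o/Y_e=f$, which proves the claim. For an inductive channel, replace $s$ by $1/s$; this preserves the PR property and the measure $d\omega/\omega$.

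To attain (11), use any $\xi$ with integral $B_n$ in channel $n$. To attain (12), use the function (7) with integral $B_n$. ∎

## IV. HEAT TRANSFER ANALYSIS

### A. Electrostatic limit

*Theorem 2:* In the electrostatic approximation, $\Phi_{\max}(d)=\Phi_0/d^2$.

*Proof:* Bound 2 gives $P\le\sum_{k\ne0}V(\beta(kd))$, summed over wave vectors. Theorem 1 attains any finite part of this sum, by placing on each plane a sheet whose admittance in each of those channels is $Y_T$. The summand is bounded, continuous and exponentially decaying in $k$. After division by $L^2$, the sum therefore tends to $\int V(\beta(kd))\,k\,dk/2\pi=\Phi_0/d^2$. ∎

For the heat transfer coefficient, $W=(k_B^2T/2\pi\hbar)\,w(\nu)$, where $\nu=\hbar\omega/k_BT$ and $w(\nu)=\nu^3/(4\sinh^2(\nu/2))$. Let $V_w$ be the function (8) for the weight $w$. Theorem 2 becomes

$$h_{\max}=c_*\frac{k_B^2T}{\hbar d^2},\qquad c_*=\frac1{4\pi^2}\int_0^\infty x\,V_w(\beta(x))\,dx.\tag{17}$$

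We have $\int_0^\infty x\beta(x)\,dx=7\pi\zeta(3)/8$, and $\max w\approx1.5234$ occurs at $\nu\approx2.58$. Thus

$$c_*\le\frac{7\zeta(3)}{32\pi}\,g_0\max w<0.0925.\tag{18}$$

Approximate quadrature of (17) gives $c_*\approx0.0865$. The comparison with [8] needs only (18).

The optimal spectrum follows from (7). Each channel has a passband around $\hbar\omega\approx2.58\,k_BT$, the frequency also singled out in [8]. Its transmission is zero outside this band and at least $\sin^2\xi_0\approx0.845$ inside. For large $kd$, the relative width of the band is proportional to $e^{-kd}$. Perfect transmission is never optimal, because the last increment of $\tau$ costs too much angle.

### B. Retardation and magnetic near fields

*Theorem 3:* For the full Maxwell equations,

$$\lim_{d\to0}d^2\,\Phi_{\max}(d)=2\Phi_0,\qquad\lim_{d\to\infty}\Phi_{\max}(d)=\Phi_{\rm BB}.$$

*Proof:* The upper limits follow from (14), on taking the limit in $d$ and then letting $\eta\to0$ or $\eta\to1$. Two empty half-spaces transmit every propagating channel perfectly, so $\Phi_{\max}\ge\Phi_{\rm BB}$. It remains to prove the lower limit as $d\to0$.

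Write $x=kd$. Multiply the TM admittances by $k$ and the TE admittances by $1/k$. The scaled quantities in (6) depend only on $s$, $x$ and

$$K/k=\left(1+s^2d^2/(c^2x^2)\right)^{1/2}.$$

At $d=0$ they describe a capacitive TM channel and an inductive TE channel, each with allowance $\beta(x)$.

Fix $x_0>0$ and a polarization. Take the scaled termination that attains $V(\beta(x_0))$ at $(x,d)=(x_0,0)$. At almost every frequency in its passband we have $\mathrm{Re}\,Y_T>0$, so (16) is continuous in $(x,d)$ at $(x_0,0)$. Let $\epsilon>0$. By Fatou's lemma, this one termination carries power at least $V(\beta(x))-\epsilon$ for all $x$ near $x_0$ and all sufficiently small $d$.

For $0<\delta<1$, finitely many such neighborhoods cover $[\delta,1/\delta]$. Use the corresponding terminations as sheet admittances in both polarizations, with vacuum behind the sheets. These bodies are nonmagnetic, and summing over channels gives

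$$\liminf_{d\to0}d^2\,\Phi_{\max}(d)\ge\frac2{2\pi}\int_\delta^{1/\delta}x\,[V(\beta(x))-\epsilon]\,dx.$$

Let $\epsilon\to0$ and then $\delta\to0$. ∎

Half of the small-gap limit is thus carried by magnetic near fields, even though the bodies are nonmagnetic. Table I compares the results. At $300$ K and $10$ nm, Bound 3 with $\eta=0.02$ and the estimate (18) give $h<1.06\times10^6\ \mathrm{W/(m^2K)}$, with no near-field approximation.

**TABLE I.** Limits on the heat transfer coefficient

| Result | $h\,\hbar d^2/(k_B^2T)$ | $h$ at 300 K and 10 nm, W/(m²K) | Sharp |
|---|---|---|---|
| Near-field bound in [8] | $0.21$ | $1.1\times10^6$ | no |
| Theorem 2, electrostatic | $c_*\approx0.0865$ | $4.7\times10^5$ | yes |
| Theorem 3, leading term | $2c_*\approx0.173$ | $9.4\times10^5$ | as $d\to0$ |

## V. DERIVATIONS OF THE BOUNDS

### A. Preliminary lemmas

*Lemma 1:* Let $Z$ be a nonzero scalar PR function and let $\Delta>0$. If $\xi(\omega)=|\arg(1+j\omega\Delta Z(j\omega))|$, then for every $\sigma>0$,

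$$\int_0^\infty\frac{\sigma^2}{\sigma^2+\omega^2}\,\xi(\omega)\,\frac{d\omega}\omega\le\frac\pi2\log\left(1+\Delta\sigma Z(\sigma)\right).\tag{19}$$

If instead $\xi(\omega)=|\arg(1+\Delta Z(j\omega)/j\omega)|$, then

$$\int_0^\infty\xi(\omega)\,\frac{d\omega}\omega\le\frac\pi2\sup_{\sigma>0}\log\left(1+\Delta Z(\sigma)/\sigma\right).\tag{20}$$

*Proof:* In the first quadrant, $0\le\arg(sZ(s))\le2\arg s<\pi$. Hence (10) applies to $F(s^2)=1+\Delta sZ(s)$. Put $t=\omega^2$ and $p=\sigma^2$, use $F(p')\ge1$, and let $p'\to0$. Monotone convergence gives (19). For (20), apply (19) to $Z(1/s)$ and let $\sigma\to\infty$. ∎

Let $\phi$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\phi(0)=0$. For a unitary matrix $U$ with eigenvalues $e^{j\alpha_r}$, $|\alpha_r|\le\pi$, define

$$\Psi(U)=\sum_r\phi(|\alpha_r|/2).$$

The singular values of $U-I$ are $2\sin(|\alpha_r|/2)$.

*Lemma 2:* Let $R=\exp(\pm2j\xi\,\Pi)$, where $\xi\ge0$ and $\Pi$ is an orthogonal projection of rank one. Then

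$$\Psi(UR)\le\Psi(U)+\phi(\xi).$$

*Proof:* Let $n_U(\theta)$ count the indices with $|\alpha_r|/2>\theta$, so that $\Psi(U)=\int_0^\infty\phi'\,n_U\,d\theta$. Put $D=n_{UR}-n_U$.

The matrices $UR-I$ and $U-I$ differ by rank at most one. Their singular values interlace, and hence $D\le1$.

Along the path $U\exp(\pm jt\Pi)$, $0\le t\le2\xi$, the eigenvalues and an orthonormal basis of eigenvectors $x_r$ can be chosen analytic in $t$ [18, Ch. II]. The $r$th eigenvalue moves on the unit circle with speed $x_r^H\Pi x_r$, and these speeds sum to one. The eigenvalues therefore travel a total distance $2\xi$, so $\int|D|\,d\theta\le\xi$.

Since $\phi'$ is nonnegative and nonincreasing, these two facts give $\int\phi'D\,d\theta\le\int_0^\xi\phi'\,d\theta=\phi(\xi)$. ∎

### B. Factoring the determinant by channels

The next theorem holds for arbitrary channels.

*Theorem 4:* There are scalar PR functions $Z_{n,l}$, $l=1,2$, with

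$$0<Z_{n,l}(\sigma)\le\frac1{y_n(\sigma)+a_n(\sigma)},\qquad\sigma>0,\tag{21}$$

such that the angles $\xi_{n,l}(\omega)=|\arg(1+(b_n-a_n)Z_{n,l})|$, evaluated at $s=j\omega$, satisfy

$$\sum_i\phi(\theta_i)\le\frac12\sum_n\left[\phi(\xi_{n,1})+\phi(\xi_{n,2})\right]\tag{22}$$

for every $\phi$ as in Section V-A.

*Proof:* We exchange $a_n$ and $b_n$ in (1), one coefficient at a time. For $n=1,2,\dots$, first change the coefficient of $e_ne_n^T$ from $a_n$ to $b_n$, and then change that of $o_no_n^T$ from $b_n$ to $a_n$. This produces matrices $Y^{(0)}=Y,Y^{(1)},\dots,Y^{(2N)}$. All have PR inverses, and all have the same $G$ on the $j\omega$ axis. Let $S^{(m)}$ be their scattering matrices (4).

*1) One step:* Let $v$ be the vector $e_n$ or $o_n$ involved in step $m$. The two matrices in this step can be written as $Y_-$ and $Y_+=Y_-+(b_n-a_n)vv^T$, where $v$ has coefficient $a_n$ in $Y_-$. Define $Z_{n,l}=v^TY_-^{-1}v$, with $l=1$ for $e_n$ and $l=2$ for $o_n$. This function is PR because $v$ is real, and

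$$f=\frac{\det Y_+}{\det Y_-}=1+(b_n-a_n)Z_{n,l}.$$

By (2), the symmetric part of $Y_-(\sigma)$ dominates a positive definite matrix that is diagonal in the basis $\{e_n,o_n\}$. The entry of that matrix for $v$ is $y_n+a_n$. With $u=Y_-(\sigma)^{-1}v$, we obtain

$$Z_{n,l}(\sigma)=u^TY_-u\ge(y_n+a_n)(v^Tu)^2=(y_n+a_n)Z_{n,l}(\sigma)^2.$$

Also $u^TY_-u>0$. This proves (21).

On the $j\omega$ axis, $Y-2G=-Y^H$, so (4) gives $\det S=(\det Y)^*/\det Y$. The same holds for every $Y^{(m)}$. The unitary matrix $R_m=(S^{(m-1)})^HS^{(m)}$ differs from $I$ by rank at most one. Its only eigenvalue that can differ from one is therefore

$$\det R_m=(f^*/f)^{\pm1}.\tag{23}$$

Thus $R_m$ has the form required by Lemma 2, with $\xi=\xi_{n,l}$.

*2) All steps:* Put $U=S^HS^{(2N)}=R_1R_2\cdots R_{2N}$. Repeated use of Lemma 2 gives

$$\Psi(U)\le\sum_{n,l}\phi(\xi_{n,l}).$$

Let $J=\mathrm{diag}(I,-I)$. It exchanges $e_n$ and $o_n$, and commutes with $\mathrm{diag}(Y_1,Y_2)$ and with $G$. Hence $Y^{(2N)}=JYJ$ and $S^{(2N)}=JSJ$, so

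$$U-I=S^H(JSJ-S)=-2S^H\begin{bmatrix}0&S_{12}\\S_{21}&0\end{bmatrix}.$$

The singular values of this matrix are $2\sin\theta_i$, each taken twice. Therefore $\Psi(U)=2\sum_i\phi(\theta_i)$, which proves (22). ∎

### C. Proof of Bounds 1 and 2

For a capacitive channel, $b_n-a_n=s(C_b-C_a)$, and (21) gives $\sigma Z_{n,l}(\sigma)\le1/C_a$. Letting $\sigma\to\infty$ in (19) yields

$$\int_0^\infty\xi_{n,l}\,\frac{d\omega}\omega\le\frac\pi2\log\frac{C_b}{C_a}=B_n.$$

For an inductive channel, (20) gives the same bound $B_n$.

Integrating (22) with $\phi(\theta)=\theta$ proves Bound 1. For Bound 2, take $\phi=g$, use $\tau_i\le g(\theta_i)$, multiply by $W$, and apply (9) to each $\xi_{n,l}$. ∎

### D. Proof of Bound 3

Fix a channel with $k>0$, and let $\xi$ and $Z$ be either of its two angles and the associated PR function. Put $x=kd$ and $\gamma=\sqrt{1-\eta^2}$. From (6),

$$b-a=\frac{2y}{\sinh Kd}.$$

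For $\omega\le\eta ck$, $K$ is real and $\gamma k\le K\le k$.

We use two elementary facts. First, when $\mathrm{Re}\,Z\ge0$, the angle $|\arg(1+jqZ)|$ is nondecreasing in $|q|$ for real $q$ of fixed sign. Second,

$$\sinh z\,\left(1+\tanh\frac z2\right)=e^z-1,\qquad1+\frac2{e^z-1}=\coth\frac z2.\tag{24}$$

*1) TM channels:* For $\omega\le\eta ck$, we have $b-a=jq$ with

$$0<q\le\omega\Delta,\qquad\Delta=\frac{2\varepsilon_0}{\gamma k\sinh\gamma x}.$$

On this band, $\xi$ is therefore at most the angle in (19). Choose $\sigma=\sqrt\eta\,ck$. Then $\sigma^2/(\sigma^2+\omega^2)\ge1/(1+\eta)$ on the band, and $K=k\sqrt{1+\eta}$ at $s=\sigma$. By (21) and (24),

$$\Delta\sigma Z(\sigma)\le\frac{2\sqrt{1+\eta}}{\gamma\sinh\gamma x\,(1+\tanh(\gamma x/2))}=\frac1{\sqrt{1-\eta}}\cdot\frac2{e^{\gamma x}-1}.$$

Since $\log(1+tz)\le t\log(1+z)$ for $t\ge1$ and $z\ge0$, (19) gives

$$\int_0^{\eta ck}\xi\,\frac{d\omega}\omega\le\rho\,\beta(\gamma x),\qquad\rho=\frac{1+\eta}{\sqrt{1-\eta}}.\tag{25}$$

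*2) TE channels:* The ratio $K/\sinh Kd$ decreases with $K$. On the same band, $b-a=-jq$ with

$$0<q\le\Delta/\omega,\qquad\Delta=\frac{2\gamma k}{\mu_0\sinh\gamma x}.$$

Because $K\ge k$ for real $s$, (21) and (24) give $\Delta Z(\sigma)/\sigma\le2/(e^{\gamma x}-1)$ for all $\sigma>0$. By (20), inequality (25) holds again, even without the factor $\rho$.

*3) Summation:* Above $\eta ck$ we use only $g\le1$. Below it we use (9), (25) and the concavity of $V$. Each angle then satisfies

$$\int_0^\infty Wg(\xi)\,\frac{d\omega}\omega\le\rho\,V(\beta(\gamma kd))+\int_{\eta ck}^\infty W\,\frac{d\omega}\omega.$$

For $k=0$, the second term alone suffices. Apply (22) with $\phi=g$, divide by $L^2$, and let $L\to\infty$. The sum over both polarizations becomes $2\int k\,dk/2\pi$. The first term contributes $2\rho\Phi_0/(\gamma^2d^2)$ and the second contributes $\Phi_{\rm BB}/\eta^2$. Since $\rho/\gamma^2=(1-\eta)^{-3/2}$, this is (14).

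For arbitrary passive bodies, omit $y_n$ from (2) and (21). Then $1+\tanh(\gamma x/2)$ is replaced by $\tanh(\gamma x/2)$, and $e^{\gamma x}-1$ by $\cosh\gamma x-1$. This doubles $\beta$, and $V(2B)\le2V(B)$ completes the proof. ∎

## VI. CONCLUSIONS

We have determined the largest heat flux that passivity allows across a vacuum gap. The result is exact in the electrostatic approximation, and asymptotically exact for nonmagnetic bodies under the full Maxwell equations. It follows from a phase integral that holds separately for each channel of the gap, however the bodies mix the channels. Patterning, asymmetry and nonreciprocity therefore cannot improve on the best pair of identical planar sheets at small gaps.

Two questions remain. Bound 3 is not shown to be sharp when the gap is comparable to the thermal wavelength. It is also not known how closely structures of local materials can imitate the optimal sheet admittance (15).

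## APPENDIX
### INFINITELY MANY CHANNELS

Scale the port variables by constants so that the TM admittances are multiplied by $1+kd$ and the TE admittances are divided by $1+kd$. The admittances (6) then have nonzero limits as $k\to\infty$, and $b_n-a_n$ decays exponentially.

We call the problem *well posed* if the following hold on $\ell^2$:

1) $Y_1(s)$ and $Y_2(s)$ are PR functions whose values are bounded operators.
2) For almost every $\omega$, they have norm limits as $\sigma\to0^+$.
3) For almost every $\omega$, the operator $Y(j\omega)$ and its two diagonal blocks have bounded inverses.

The sheets used in Section IV alter the vacuum in only finitely many channels, and satisfy these conditions.

In the RHP, the real parts of the scaled $a_n$ and $b_n$ are bounded below, so every $Y^{(m)}(s)$ is invertible. Each factor $f=1+(b_n-a_n)Z_{n,l}$ is a nonzero function of bounded type, and so has finite nonzero boundary values almost everywhere. By induction and the rank-one inversion formula, every $Y^{(m)}(j\omega)$ is invertible.

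The proof of (21) is unchanged. To verify (23) without determinants, write $b_n-a_n=jq$, and let $S_\pm$ correspond to $Y_\pm$. Then

$$S_+-S_-=\frac{2jq}f\,G^{1/2}Y_-^{-1}vv^TY_-^{-1}G^{1/2},\qquad G^{1/2}S_-^HG^{1/2}=-GY_-^{-H}Y_-.$$

The nontrivial eigenvalue of $S_-^HS_+$ is therefore

$$1+\mathrm{tr}\{S_-^H(S_+-S_-)\}=1-\frac{2jq\,\mathrm{Re}\,Z_{n,l}}f=\frac{f^*}f.$$

Each $U_m=S^HS^{(m)}$ differs from $I$ by finite rank, so Lemma 2 applies on a finite-dimensional subspace. As $m\to\infty$, $Y^{(m)}\to JYJ$ in norm. Hence each singular value of $U_m-I$ converges to the corresponding singular value of $S^HJSJ-I$. Fatou's lemma gives $\Psi(S^HJSJ)\le\sum_{n,l}\phi(\xi_{n,l})$.

Finally, the off-diagonal blocks of $Y$ are compact. Thus $S_{11}$ is a compact perturbation of the unitary operator obtained by applying (4) to the first diagonal block of $Y$, and it has index zero. It follows that $S_{21}^HS_{21}=I-S_{11}^HS_{11}$ and $S_{12}S_{12}^H=I-S_{11}S_{11}^H$ are unitarily equivalent. So $S_{12}$ and $S_{21}$ again have the same singular values, and Theorem 4 holds for $N=\infty$. The derivations of the three bounds use no other property of $N$. ∎
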